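\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\rot}{\mathsf{r}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\gain}{\mathrm{gain}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\allowdisplaybreaks

\begin{document}

\title[Solitons of discrete KdV and higher-order Young diagrams]{Scaling limits of solitons in the discrete KdV equation and of higher-order Young diagrams in the box-ball system}
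\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The box-ball system is the ultradiscrete limit of the discrete Korteweg-de Vries equation, and its solitons undergo a double-jump phase transition when the initial state is random. We solve two open problems of Lewis, Lyu, Pylyavskyy, and Sen about how far this picture extends. First, we start the discrete KdV equation itself from $n$ i.i.d.\ box states and find the scaling limits of the number and the sizes of the solitons that separate from the radiation. The largest solitons have Poisson, Brownian, or Gaussian limits on the scales $\log n$, $\sqrt n$, and $n$. For exponential box states the transition is at lattice parameter $e^{-2\gamma}$, where $\gamma$ is Euler's constant. Second, for the $\kappa$-color box-ball system with arbitrary positive ball densities, we find the limit laws of the longest columns of all $\kappa$ invariant Young diagrams. Each diagram has its own phase transition, and the logarithmic columns of different diagrams are asymptotically independent. The proofs express soliton sizes through the singular values of a random Hardy operator, and column lengths through Greene-Kleitman invariants on a cylinder.
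\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The discrete KdV equation}
Fix $\delta\in(0,1)$. Hirota's \emph{discrete KdV equation} (dKdV) \cite{Hir} is the integrable lattice equation
\begin{equation}\label{eq:dKdV}
y_k^t+\frac{\delta}{y_{k+1}^t}=\frac{\delta}{y_k^{t+1}}+y_{k+1}^{t+1},\qquad k\in\Z,\ t\ge0 .
\end{equation}
The positive number $y_k^t$ is the state of box $k$ at time $t$, and the value $1$ represents an empty box. We take arbitrary positive initial values $y_k^0=y_k$ for $1\le k\le n$, set $y^0_k=y_k=1$ elsewhere, and impose $y_k^t=1$ for $k\le0$. Then \eqref{eq:dKdV} determines the solution from left to right. As time passes, finitely many solitons move away to the right, and radiation stays behind them.

\subsection{The $\kappa$-color BBS}
A configuration of the \emph{$\kappa$-color box-ball system} (BBS) \cite{TS,Tak} is a finitely supported sequence $\xi=(\xi_x)_{x\ge1}$ in $\{0,1,\dots,\kappa\}$, where $0$ is an empty box. In one time step the colors $\kappa,\dots,1$ take turns, and the balls of the current color jump, leftmost first, to the nearest empty box on their right. For $\kappa=1$ this is the ultradiscrete limit of dKdV.

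The action variables of the BBS form a $\kappa$-tuple of Young diagrams $\Lambda^{(1)},\dots,\Lambda^{(\kappa)}$ \cite{KOSTY}. The columns of $\Lambda^{(1)}$ are the soliton lengths. The \emph{higher-order} diagrams $\Lambda^{(2)},\dots,\Lambda^{(\kappa)}$ record the conserved information in the colors. We write $\rho_c^{(a)}$ and $\lambda_k^{(a)}$ for the lengths of the $c$th row and $k$th column of $\Lambda^{(a)}$. The definition is recalled in Section \ref{sec:GK}.

\subsection{Overview of main results}
Lewis, Lyu, Pylyavskyy, and Sen \cite{LLPS} analyzed the columns of $\Lambda^{(1)}$ when the first $n$ boxes are filled at random. Their paper ends with three open problems. One asks for the scaling limit of soliton lengths and numbers in dKdV, for example with i.i.d.\ $\mathrm{Exp}(1)$ box states. Another asks for the column scaling of the higher-order diagrams. We solve both for i.i.d.\ initial states.

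For dKdV, the number of solitons grows linearly in $n$. Their sizes depend on the sign of $\mu=\E\log(\delta/y_1^2)$.
\begin{itemize}[itemsep=0.1cm]
\item If $\mu<0$, the largest solitons have size of order $\log n$, and after centering they converge to a Poisson process.
\item If $\mu=0$, they have size of order $\sqrt n$ and converge to functionals of a Brownian motion.
\item If $\mu>0$, one soliton has size of order $n$ with Gaussian fluctuations. The next ones are of order $\log n$ and again have a Poisson limit.
\end{itemize}

For the BBS with ball densities $\p=(p_0,\dots,p_\kappa)$, let $p_{(1)}\ge\dots\ge p_{(\kappa+1)}$ be the sorted densities.
\begin{itemize}[itemsep=0.1cm]
\item The diagram $\Lambda^{(a)}$ has an explicit number $k_a\le\min(a,\kappa+1-a)$ of columns of order $n$.
\item If $p_{(a)}=p_{(a+1)}$, the next columns are of order $\sqrt n$. Their limit is a Brownian last passage problem on a cylinder.
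\item If $p_{(a)}>p_{(a+1)}$, the next columns are of order $\log n$. They follow a rounded Poisson process with an explicit centering, independently for different $a$.
\end{itemize}
Thus the diagrams of one configuration can be in different phases. For $\p=(0.5,0.3,0.2)$, $(0.5,0.25,0.25)$, and $(0.5,0.2,0.3)$, the longest soliton is of order $\log n$ each time, while $\lambda_1^{(2)}$ is of order $\log n$, $\sqrt n$, and $n$, respectively.

\subsection{Background and related works}
Levine, Lyu, and Pike \cite{LLP} discovered the double jump for $\kappa=1$. For general $\kappa$, the paper \cite{LLPS} gives the orders of the columns of $\Lambda^{(1)}$, the critical limit of the first column, and distributional bounds in the other regimes. The \emph{rows} of all $\kappa$ diagrams were determined by Kuniba, Lyu, and Okado \cite{KLO} and by Kuniba and Lyu \cite{KL}. Their formula supplies our centering constants. Lam, Pylyavskyy, and Sakamoto \cite{LPS} conjectured piecewise-linear formulas for all the diagrams in a more general setting and proved the one for $\Lambda^{(1)}$. Lemma \ref{lem:GK} is a formula of this kind, and it extends the Greene-Kleitman formula for columns in \cite{LLPS}. Its proof follows the tropical Pl\"ucker coordinates of the carrier, as suggested by Frieden's geometric $R$-matrix \cite{Fri}.

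Work on dKdV and the Toda lattice with random data has mostly concerned invariant measures and bulk transport; see, for example, \cite{CS,AN}. We know of no earlier limit law for the largest dKdV solitons. Inverse scattering for lattice KdV is developed in \cite{BJ}. We use the classical method for the soliton region, as in \cite{ES,KT}, to identify the solitons that emerge.

The Lax operator of dKdV turns out to be the transition operator of a random walk in a random environment, and large solitons are its slow modes. The relation between such modes and Brownian valleys in the recurrent case is due to Bovier and Faggionato \cite{BF}. Extreme eigenvalues in related continuum models are studied in the physics literature \cite{Tex}. Our off-critical analysis draws on the study of deep traps by Kesten, Kozlov, and Spitzer \cite{KKS}, Enriquez, Sabot, and Zindy \cite{ESZ}, and Dolgopyat and Goldsheid \cite{DG}. A constant of the form \eqref{eq:Kstar} appears in \cite{ESZ}. Our environment is not i.i.d., so we prove the tail estimate directly.

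\subsection{Organization}
Section \ref{sec:results} states the results, and Section \ref{sec:key} states the two deterministic lemmas on which they rest. Section \ref{sec:kdv} treats random dKdV. Sections \ref{sec:diff} and \ref{sec:log} treat the Young diagrams. The deterministic proofs are postponed to Section \ref{sec:proofs}.

\subsection{Notation}
Intervals of sites are intervals of integers, and $x_+=\max(x,0)$. We write $\Rightarrow$ for weak convergence, which for sequences means convergence of finite-dimensional distributions. The symbols $O_\P$ and $o_\P$ denote bounds in probability. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$. The constant $C$ may change from line to line. Throughout, $\Pi_1<\Pi_2<\cdots$ are the points of a unit-rate Poisson process on $(0,\infty)$.

\section{Statement of results}\label{sec:results}

\subsection{The discrete KdV equation}
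The solution of \eqref{eq:dKdV} stays positive, and $y_k^t\to1$ exponentially fast as $k\to\infty$ (see Section \ref{sec:IST}). The \emph{mass} to the right of box $k$ is
\[
M_k^t=-\sum_{i>k}\log y_i^t .
\]
For $m>0$ put
\[
q(m)=\frac{1+\delta e^m}{\delta+e^m}\in(\delta,1),\qquad v(m)=\frac{m}{\log(1/q(m))},\qquad \Theta_m(x)=\log\frac{1+e^m q(m)^x}{1+q(m)^x}.
\]
The \emph{soliton of mass $m$} is the traveling wave $M_k^t=\Theta_m(k-v(m)t)$. The function $\log(1/q(m))$ vanishes at $0$ and has the decreasing derivative $(1-\delta^2)/(1+\delta^2+2\delta\cosh m)$. Hence the speed $v(m)$ increases strictly from
\[
v_0=\frac{1+\delta}{1-\delta}
\]
to $\infty$. A large soliton occupies about $v(m)=m/\log(1/\delta)+o(1)$ boxes. So, as in the BBS, its length equals its speed, and the results below on masses become results on lengths after division by $\log(1/\delta)$.

The following deterministic statement says which solitons come out of a given initial state.

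\begin{prop}[Emergence of solitons]\label{prop:emerge}
For all $y_1,\dots,y_n>0$ there are $N\ge0$, masses $m_1>\dots>m_N>0$, and real numbers $x_1,\dots,x_N$ such that, for every $v>v_0$,
\[
\lim_{t\to\infty}\ \sup_{k\ge vt}\ \Big|M_k^t-\sum_{j=1}^N\Theta_{m_j}\big(k-v(m_j)t-x_j\big)\Big|=0 .
\]
\end{prop}

Every soliton is faster than $v_0$, so this accounts for all of them and determines the masses. We set $m_j=0$ for $j>N$.

Now let $y_1,\dots,y_n$ be i.i.d., and write $m_j(n)$ for the masses. Put
\[
\omega_k=\delta/y_k^2,\qquad \mu=\E\log\omega_1,\qquad \varsigma^2=\operatorname{Var}(\log\omega_1),
\]
and assume $0<\varsigma<\infty$. When $\mu\ne0$ we use Kesten's condition:
\begin{description}
\item[(K)] $\log\omega_1$ is non-arithmetic, and there is $\alpha\ne0$ with $\E\,\omega_1^\alpha=1$ and $\E[\omega_1^\alpha|\log\omega_1|]<\infty$.
\end{description}
The signs of $\alpha$ and $\mu$ are opposite. Suppose $\alpha>0$. For an infinite i.i.d.\ sequence let $Y=\sum_{k\ge1}\omega_1\cdots\omega_{k-1}\sqrt{\omega_k}$, and let $\omega$ be a copy of $\omega_1$ independent of $Y$. The Kesten-Goldie theorem (\cite{Kes}, \cite[Thm.~4.1]{Gol}) states that
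\begin{equation}\label{eq:KG}
\lim_{t\to\infty}t^\alpha\,\P(Y>t)=K:=\frac{\E[(\omega Y+\sqrt\omega)^\alpha-(\omega Y)^\alpha]}{\alpha\,\E[\omega^\alpha\log\omega]}\in(0,\infty).
\end{equation}
Define
\begin{equation}\label{eq:Kstar}
K_*=\alpha K^2\,\E[\omega^\alpha\log\omega],\qquad \nu_n=\frac{\log(K_*n)}{|\alpha|}+\log\frac{(1-\delta)^2}{\delta}.
\end{equation}
If $\alpha<0$, define $K_*$ in the same way with $(1/\omega_k,-\alpha)$ in place of $(\omega_k,\alpha)$.

\begin{theorem}[dKdV -- Soliton masses]\label{thm:mass}
The following hold as $n\to\infty$.
\begin{description}[itemsep=0.1cm]
\item[(i)] (Subcritical regime) If $\mu<0$ and \textup{(K)} holds, then
\[
\big(m_j(n)-\nu_n\big)_{j\ge1}\Rightarrow\big(-|\alpha|^{-1}\log\Pi_j\big)_{j\ge1}.
\]
\item[(ii)] (Critical regime) If $\mu=0$, then $\big(m_j(n)/(\varsigma\sqrt n)\big)_{j\ge1}\Rightarrow(\Psi_j-\Psi_{j-1})_{j\ge1}$. Here $\Psi_0=0$ and, for a standard Brownian motion $B$,
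\[
\Psi_j=\max_{0\le s_1\le t_1\le\dots\le s_j\le t_j\le1}\ \sum_{i=1}^j\big(B(t_i)-B(s_i)\big).
\]
All these limits are almost surely positive.
\item[(iii)] (Supercritical regime) If $\mu>0$ and \textup{(K)} holds, then
\[
\frac{m_1(n)-\mu n}{\varsigma\sqrt n}\Rightarrow N(0,1)\qquad\text{and}\qquad\big(m_{j+1}(n)-\nu_n\big)_{j\ge1}\Rightarrow\big(-|\alpha|^{-1}\log\Pi_j\big)_{j\ge1}.
\]
\end{description}
\end{theorem}

For $m\ge0$ let $N_n(m)$ be the number of solitons of mass greater than $m$. This is the analogue of a row length, and $N_n(0)$ is the total number of solitons.

\begin{theorem}[dKdV -- Soliton numbers]\label{thm:number}
For each $m\ge0$ there is a constant $\eta(m)$ such that
\[
\E N_n(m)=\eta(m)n+O(1),\qquad N_n(m)=\eta(m)n+O_\P(\sqrt n),
\]
and $N_n(m)/n\to\eta(m)$ almost surely. In each case of Theorem \ref{thm:mass} we have $\eta(m)>0$ for all $m$.
\end{theorem}

For $y_1\sim\mathrm{Exp}(1)$ we have $\E\,\omega_1^s=\delta^s\,\Gamma(1-2s)$ for $s<1/2$. This gives the answer in the example proposed in \cite{LLPS}.

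\begin{corollary}[Exponential box states]
For $\mathrm{Exp}(1)$ box states, $\mu=\log\delta+2\gamma$ and $\varsigma^2=2\pi^2/3$. Cases \textup{(i)}, \textup{(ii)}, and \textup{(iii)} of Theorem \ref{thm:mass} hold when $\delta$ is, respectively, less than, equal to, and greater than $e^{-2\gamma}\approx0.315$. The exponent $\alpha$ is the nonzero root of $\delta^\alpha\,\Gamma(1-2\alpha)=1$ in $(-\infty,1/2)$.
\end{corollary}

\subsection{The higher-order Young diagrams}
Let $\xi_1,\dots,\xi_n$ be i.i.d.\ with law $\p$, where all $p_i>0$, and let $\xi_x=0$ for $x>n$. Write $\lambda_k^{(a)}(n)$ for the column lengths.

Fix $1\le a\le\kappa$. A \emph{state} is a subset $I=\{I(1)<\dots<I(a)\}$ of $\{0,\dots,\kappa\}$. Put $O=\{0,\dots,a-1\}$, $p(I)=\sum_{i\in I}p_i$, and
\begin{equation}\label{eq:d}
d(I,J)=\min\{j\ge0:\ I(i+j)\ge J(i)\text{ for all }1\le i\le a-j\}.
\end{equation}
One can picture $a$ non-colliding particles moving downward on the cycle of colors. Then $d(I,J)$ is the least number of passages from $0$ to $\kappa$ needed to go from $I$ to $J$. The \emph{winding} of a sequence of states $(I_0,\dots,I_l)$ is $\sum_j d(I_{j-1},I_j)$.

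For $k\ge0$ let
\[
g_k^{(a)}=\max\{p(I):|I\setminus O|\le k\},
\]
and let $k_a$ be the first $k$ at which $g_k^{(a)}$ is maximal. For $1\le k\le k_a$, the increment $g_k^{(a)}-g_{k-1}^{(a)}$ is positive and equals the $k$th largest of $p_a,\dots,p_\kappa$ minus the $k$th smallest of $p_0,\dots,p_{a-1}$.

Let $(B_0,\dots,B_\kappa)$ be a centered Brownian motion with covariance matrix $\operatorname{diag}(\p)-\p\p^T$, and put $B_I=\sum_{i\in I}B_i$. Define
\[
\mathcal L_k^{(a)}=\max\sum_{j=1}^l\big(B_{I_j}(t_j)-B_{I_j}(t_{j-1})\big).
\]
The maximum is over $l\ge1$, times $0=t_0\le\dots\le t_l=1$, and states with $p(I_j)=g_k^{(a)}$ such that $(O,I_1,\dots,I_l)$ has winding at most $k$.

\begin{theorem}[Young diagrams -- Linear and diffusive columns]\label{thm:diff}
Jointly over $1\le a\le\kappa$ and $k\ge1$,
\[
\frac{\lambda_k^{(a)}(n)-n\big(g_k^{(a)}-g_{k-1}^{(a)}\big)}{\sqrt n}\Rightarrow\mathcal L_k^{(a)}-\mathcal L_{k-1}^{(a)} .
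\]
If $p_{(a)}=p_{(a+1)}$, the limit is almost surely positive for every $k>k_a$.
\end{theorem}

Call the order $a$ \emph{gapped} if $p_{(a)}>p_{(a+1)}$. In that case let $\theta_a=p_{(a)}/p_{(a+1)}$, and let $r$ and $r'$ be the multiplicities of $p_{(a)}$ and $p_{(a+1)}$ in $\p$. Define
\begin{align*}
C_a&=\frac{p_{(a)}(1-\theta_a^{-1})^{r+r'}}{(r-1)!\,(r'-1)!}\prod_{i:\,p_i>p_{(a)}}\frac{p_i-p_{(a+1)}}{p_i-p_{(a)}}\prod_{i:\,p_i<p_{(a+1)}}\frac{1-p_i/p_{(a)}}{1-p_i/p_{(a+1)}},\\
\nu_n^{(a)}&=\log_{\theta_a}(C_an)+(r+r'-2)\log_{\theta_a}\log_{\theta_a}n .
\end{align*}

\begin{theorem}[Young diagrams -- Logarithmic columns]\label{thm:log}
Let $(\Pi_j^{(a)})_{j\ge1}$ be independent copies of $(\Pi_j)_{j\ge1}$, and fix $l\ge1$. As $n\to\infty$, the total variation distance between the laws of
\[
\Big(\lambda^{(a)}_{k_a+j}(n)\Big)_{a\text{ gapped},\ 1\le j\le l}\qquad\text{and}\qquad\Big(\big\lfloor\nu_n^{(a)}-\log_{\theta_a}\Pi_j^{(a)}\big\rfloor\Big)_{a\text{ gapped},\ 1\le j\le l}
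\]
tends to zero.
\end{theorem}

Together, Theorems \ref{thm:diff} and \ref{thm:log} cover every fixed column of every diagram, for every $\p$.

\section{Key lemmas}\label{sec:key}

\subsection{Soliton masses and a Hardy operator}
For an initial state of dKdV put
\[
V_k=\frac{y_k+\delta/y_{k+1}}{1+\delta}.
\]
Let $\cJ$ be the Jacobi operator on $\ell^2(\Z)$ with zero diagonal and $\cJ(k,k+1)=(V_kV_{k+1})^{-1/2}$. It is a finite-rank perturbation of the free Jacobi operator, whose spectrum is $[-2,2]$. For $m\ge0$ let $\mathcal E(m)=q(m)^{1/2}+q(m)^{-1/2}$, which increases from $2$ to $\delta^{1/2}+\delta^{-1/2}$.

With $\omega_k=\delta/y_k^2$ for all $k\in\Z$, define
\begin{equation}\label{eq:SX}
S_0=0,\qquad S_k-S_{k-1}=\log\omega_k,\qquad X_k=\tfrac12(S_{k-1}+S_k).
\end{equation}
The \emph{Hardy operator} is the matrix
\[
H(k,i)=e^{(X_k-X_i)/2}\,\one(i\le k),\qquad i,k\in\Z .
\]
Since $\omega_k=\delta$ outside $[1,n]$, its entries decay exponentially away from the diagonal, so it is bounded on $\ell^2(\Z)$. We write $\sigma_j(\cdot)$ for the $j$th largest singular value, defined by the min-max principle. Recall that $|\sigma_j(H)-\sigma_j(H')|\le\|H-H'\|$.

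\begin{lemma}\label{lem:hardy}
The masses in Proposition \ref{prop:emerge} have the following properties.
\begin{description}
\item[(i)] The eigenvalues of $\cJ$ above $2$ are simple and equal $\mathcal E(m_1),\dots,\mathcal E(m_N)$.
\item[(ii)] If $\sigma_j(H)\to\infty$ along a sequence of initial states, then
\[
m_j=\log\sigma_j(H)^2+\log\frac{(1-\delta)^2}{\delta}+o(1).
\]
\end{description}
\end{lemma}

\subsection{Greene-Kleitman invariants of higher order}\label{sec:GK}
We recall the definition of $\Lambda^{(a)}$ from \cite[Sec.~3]{KL}. It agrees with the rigged configuration construction by \cite{Sak}. A \emph{carrier} is a semistandard tableau with $a$ rows, $c$ columns, and letters in $\{0,\dots,\kappa\}$. Let $T_0$ be the carrier whose $i$th row is filled with $i-1$. Given $T_{x-1}$, there is a unique carrier $T_x$ and letter $\xi'_x$ with
\begin{equation}\label{eq:R}
\xi_x\cdot T_{x-1}=T_x\cdot\xi_x'
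\end{equation}
in the plactic monoid. This product has shape $(c^a,1)$ or $(c+1,c^{a-1})$. The \emph{local energy} $h_x$ is $1$ in the first case and $0$ in the second. Then
\[
\rho_1^{(a)}+\dots+\rho_c^{(a)}=\sum_{x\ge1}h_x .
\]
Empty boxes have $h_x=0$.

For $\xi$ supported in $[1,n]$ and $k\ge0$, define
\[
L_k^{(a)}=\max\Big\{\sum_{x=1}^n\one(\xi_x\in I_x):\ (O,I_1,\dots,I_n)\text{ has winding at most }k\Big\},
\]
and for integers $c\ge0$ let $W_c^{(a)}=\max_{k\ge0}(L_k^{(a)}-ck)$.

\begin{lemma}\label{lem:GK}
For all $1\le a\le\kappa$ and $c,k\ge1$,
\[
\rho_c^{(a)}=W_{c-1}^{(a)}-W_c^{(a)},\qquad\lambda_k^{(a)}=L_k^{(a)}-L_{k-1}^{(a)} .
\]
\end{lemma}

We also record some properties of $d$. Let $\mathcal Z$ be the set of $z\in\Z^a$ with $z(1)<\dots<z(a)<z(1)+\kappa+1$, ordered coordinatewise. It contains the states and is closed under coordinatewise maxima and minima. The map
\[
\rot z=\big(z(a)-\kappa-1,\,z(1),\dots,z(a-1)\big)
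\]
is an order automorphism with $\rot z\le z$, and it preserves the set of residues modulo $\kappa+1$. Each $z$ equals $\rot^jI$ for a unique integer $j$ and state $I$, and $d(I,J)=\min\{j\in\Z:I\ge\rot^jJ\}$. Hence $d$ satisfies the triangle inequality. From \eqref{eq:d} we also have
\[
d(I,J)\le a,\qquad d(I,O)=0,\qquad d(O,I)=|I\setminus O| .
\]
Comparing coordinate sums gives $\sum_iI(i)-\sum_iJ(i)+(\kappa+1)d(I,J)\ge1$ for $I\ne J$. So a nonconstant loop has winding at least $1$, and
\begin{equation}\label{eq:changes}
\text{a sequence of winding $w$ changes state at most $(\kappa+1)(w+\kappa+1)$ times.}
\end{equation}

\section{Proofs of Theorems \ref{thm:mass} and \ref{thm:number}}\label{sec:kdv}

Let $H^\circ$ be the part of $H$ with $k\ge1$ and $i\le n$. The nonzero entries of $H-H^\circ$ equal $\delta^{(k-i)/2}$, so
\begin{equation}\label{eq:Hcirc}
\|H-H^\circ\|\le(1-\sqrt\delta)^{-1}.
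\end{equation}
The minor of the matrix $\one(i\le k)$ with columns $i_1<\dots<i_j$ and rows $k_1<\dots<k_j$ is $1$ if $i_1\le k_1<i_2\le k_2<\dots<i_j\le k_j$, and is $0$ otherwise. By the Cauchy-Binet formula, any finite matrix with entries $e^{(X_k-X_i)/2}\one(i\le k)$ therefore satisfies
\begin{equation}\label{eq:CB}
\sum_{l_1<\dots<l_j}\sigma_{l_1}^2\cdots\sigma_{l_j}^2=\sum_{i_1\le k_1<\dots<i_j\le k_j}\exp\Big(\sum_{l=1}^j(X_{k_l}-X_{i_l})\Big).
\end{equation}

\subsection{The critical regime}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:mass} (ii)}]
The columns of $H^\circ$ with $i\le0$ are proportional to each other, and so are the rows with $k>n$. Merging each group does not change the nonzero singular values. It gives a finite matrix of the same form with columns $0,\dots,n$ and rows $1,\dots,n+1$, in which $X_0$ and $X_{n+1}$ are replaced by
\[
-\log\sum_{i\le0}e^{-X_i}=O(1)\qquad\text{and}\qquad\log\sum_{k>n}e^{X_k}=S_n+O(1).
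\]
Both sides of \eqref{eq:CB} have polynomially many terms. Hence
\[
\sum_{l=1}^j\log\sigma_l(H^\circ)^2=\max_{i_1\le k_1<\dots<i_j\le k_j}\sum_{l=1}^j(X_{k_l}-X_{i_l})+O(\log n).
\]
By Donsker's theorem, $\log\sigma_j(H^\circ)^2/(\varsigma\sqrt n)\Rightarrow\Psi_j-\Psi_{j-1}$ jointly in $j$. In particular these limits are non-increasing in $j$. Brownian motion has infinite variation, so $\Psi_j\to\infty$, and all the limits are positive. Now apply \eqref{eq:Hcirc} and Lemma \ref{lem:hardy}.
\end{proof}

\subsection{A tail estimate}
In this subsection (K) holds with $\alpha>0$, and \eqref{eq:SX} is built from an infinite i.i.d.\ sequence $(\omega_k)_{k\ge1}$. Note that
\begin{equation}\label{eq:prod}
e^{X_k-X_i}=\sqrt{\omega_i}\,\omega_{i+1}\cdots\omega_{k-1}\sqrt{\omega_k}\quad(i<k),\qquad\E\,\omega_1^s<1\quad(0<s<\alpha).
\end{equation}
Define
\[
U_j=\sum_{1\le i<k\le j}e^{X_k-X_i},\qquad Y_j^-=\sum_{i=1}^je^{S_j-X_i},\qquad Y_j^+=\sum_{k>j}e^{X_k-S_j}.
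\]
Then $Y_j^+$ has the law of $Y$ and is independent of $\mathcal F_j=\sigma(\omega_1,\dots,\omega_j)$. Also $Y_j^-=\omega_jY_{j-1}^-+\sqrt{\omega_j}$ has the law of the $j$th partial sum of $Y$. Applying \eqref{eq:KG} twice gives
\begin{equation}\label{eq:YY}
\P(Y_j^-Y_j^+>t)\le\E\min\{1,C(Y/t)^\alpha\}\le Ct^{-\alpha}\log t\qquad(t\ge2).
\end{equation}

\begin{prop}\label{prop:tail}
If $t\to\infty$, $\ell/\log t\to\infty$, and $\ell\le(\log t)^3$, then $\P(U_\ell>t)\sim K_*\ell\,t^{-\alpha}$.
\end{prop}

\begin{proof}
Let $Z_j=\sum_{i=1}^j\sum_{k>i}e^{X_k-X_i}$, and abbreviate $a_j=Y_j^-$ and $b_j=\omega_jY_{j-1}^-=a_j-\sqrt{\omega_j}$. Then
\[
Z_j=U_j+a_jY_j^+,\qquad Z_{j-1}=U_j+b_jY_j^+ .
\]
Let $f$ be smooth and non-decreasing, equal to $0$ on $[0,x_0]$ and to $1$ on $[x_1,\infty)$, where $0<x_0<x_1$. Put $c_f=\int f'(x)x^{-\alpha}dx$ and $D_j=f(Z_j/t)-f(Z_{j-1}/t)\ge0$. We will show that
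\begin{equation}\label{eq:smooth}
\E f(Z_\ell/t)=\sum_{j=1}^\ell\E D_j\sim c_fK_*\ell\,t^{-\alpha}.
\end{equation}

Let $u=\min(1,\alpha/2)$, $\eps=u/(2\alpha)$, and $\mathcal B_j=\{U_j>t^{1-\eps}\}$. We have
\[
D_j\le C\big(\sqrt{\omega_j}\,Y_j^+/t\big)^u,\qquad\one(\mathcal B_j)\le\sum_{1\le i<k\le j}\big(\ell^2t^{\eps-1}e^{X_k-X_i}\big)^\alpha .
\]
In each term of the product of these bounds, $\omega_1,\dots,\omega_j$ have exponents in $[0,\alpha]$. So, uniformly in $j\le\ell$, we have $\P(\mathcal B_j)\to0$ and
\[
\E[D_j;\mathcal B_j]\le C\ell^{2+2\alpha}t^{-\alpha-u/2}=o(t^{-\alpha}).
\]

Off $\mathcal B_j$ we have $U_j/t\le t^{-\eps}$. Since $\E[f(Z_j/t)\mid\mathcal F_j]=\int f'(x)\P(a_jY_j^+>tx-U_j\mid\mathcal F_j)\,dx$, and similarly for $Z_{j-1}$, \eqref{eq:KG} gives
\begin{equation}\label{eq:condD}
t^\alpha\,\E[D_j\mid\mathcal F_j]=c_fK(a_j^\alpha-b_j^\alpha)+o(1)\qquad\text{off }\mathcal B_j,
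\end{equation}
uniformly for $a_j$ in bounded sets. To take expectations we need a dominating variable. The bound $|f'(U_j/t+x)|\le C/x$ and the bound $D_j\le1$ give $D_j\le C(1-b_j/a_j)$. Moreover, off $\mathcal B_j$ and for large $t$, we have $D_j=0$ unless $a_jY_j^+>x_0t/2$. Hence both the left side of \eqref{eq:condD} and $a_j^\alpha-b_j^\alpha$ are at most $C\sqrt{\omega_j}\,a_j^{\alpha-1}$.

These variables are uniformly integrable. If $\alpha\le1$, they are at most $C\omega_j^{\alpha/2}$. If $\alpha>1$, they are stochastically dominated by the integrable variable $C\sqrt\omega(\omega Y+\sqrt\omega)^{\alpha-1}$. Thus $t^\alpha\E D_j$ is bounded, and as $j,t\to\infty$ with $j\le\ell$ it converges to
\[
c_fK\,\E[(\omega Y+\sqrt\omega)^\alpha-(\omega Y)^\alpha]=c_fK_* .
\]
This proves \eqref{eq:smooth}. Approximating indicators by such $f$ gives $\P(Z_\ell>xt)\sim K_*\ell(xt)^{-\alpha}$ for each $x>0$. Finally, $Z_\ell-U_\ell=Y_\ell^-Y_\ell^+$ exceeds any fixed positive multiple of $t$ with probability $o(\ell t^{-\alpha})$, by \eqref{eq:YY}.
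\end{proof}

\subsection{The subcritical and supercritical regimes}
Let $H_n$ be the restriction of $H$ to $[1,n]^2$.

\begin{prop}\label{prop:sing}
Suppose \textup{(K)} holds with $\alpha>0$, and let $t_n=(K_*n)^{1/\alpha}$. Then
\[
\big(\sigma_j(H_n)^2/t_n\big)_{j\ge1}\Rightarrow\big(\Pi_j^{-1/\alpha}\big)_{j\ge1}.
\]
\end{prop}

\begin{proof}
Cut $[1,n]$ into blocks of length $\ell=\lceil\log^2n\rceil$, the last one possibly shorter. We first show that the part of $H_n$ outside the diagonal blocks has squared norm $o_\P(t_n)$.

Entries joining non-adjacent blocks have $k-i>\ell$. With $u=\min(1,\alpha/2)$, the sum of their squares has $u$th moment at most $n\sum_{l\ge\ell}(\E\,\omega_1^u)^l\to0$. The entries joining two adjacent blocks form a rank-one matrix of squared norm at most $Y_j^-Y_j^+$, where $j$ is the last site of the first block. These matrices use disjoint rows and disjoint columns. By \eqref{eq:YY}, the probability that one of them has squared norm above $\eps t_n$ is $O(\ell^{-1}\log n)\to0$.

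Next consider a diagonal block. By \eqref{eq:CB} with $j=2$, its $\sigma_2^4$ is at most a sum of at most $\ell^4$ terms, each with $\alpha$th moment at most $1$ by \eqref{eq:prod}. Hence
\[
\P\big(\sigma_2^2>t_n^{3/4}\big)\le\ell^{4+4\alpha}t_n^{-3\alpha/2}=o(1/n).
\]
So with high probability every block has $\sigma_2^2\le t_n^{3/4}$, and its $\sigma_1^2$ is then within $\ell t_n^{3/4}$ of its squared Hilbert-Schmidt norm. For the full blocks these squared norms are i.i.d.\ copies of $U_\ell+\ell$. For the last block the squared norm is $o_\P(t_n)$.

Therefore $\sigma_j(H_n)^2$ is, up to $o_\P(t_n)$, the $j$th largest of $\lfloor n/\ell\rfloor$ independent copies of $U_\ell$. Proposition \ref{prop:tail} gives $\lfloor n/\ell\rfloor\P(U_\ell>xt_n)\to x^{-\alpha}$, and the Poisson limit theorem finishes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:mass} (i)}]
The matrix $H^\circ-H_n$ consists of the columns $i\le0$ and of the rows $k>n$ in the remaining columns. These two pieces have rank one. Their squared norms are at most $C(\sum_{k=1}^ne^{X_k}+e^{S_n})$ and $CY_n^-$, which are tight since $\mu<0$. Thus $\|H-H_n\|=O_\P(1)$. Now apply Proposition \ref{prop:sing} and Lemma \ref{lem:hardy}.
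\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:mass} (iii)}]
Define vectors in $\ell^2(\Z)$ by $f_k=e^{X_k/2}\one(k\ge1)$ and $g_i=e^{-X_i/2}\one(i\le n)$. Then
\[
H^\circ=fg^T-H',\qquad H'(k,i)=e^{(X_k-X_i)/2}\,\one(1\le k<i\le n).
\]
Apart from its diagonal, $H'$ is the transpose of the matrix $H_n$ built from the variables $1/\omega_k$. So Proposition \ref{prop:sing} describes its singular values.

Since $X_k$ has positive drift on $[1,n]$, both $\log\|g\|$ and
\[
\|H'g\|^2=\sum_{k=1}^ne^{X_k}\Big(\sum_{k<i\le n}e^{-X_i}\Big)^2
\]
are tight. Reversing the order of $\omega_1,\dots,\omega_n$ shows in the same way that $\log\|f\|^2-S_n$ and $\|H'^Tf\|/\|f\|$ are tight.

Let $H''$ be $H'$ multiplied on the left and right by the orthogonal projections onto $f^\perp$ and $g^\perp$. By the preceding bounds, $\|H'-H''\|=O_\P(1)$. The singular values of $fg^T-H''$ are those of $H''$ together with $\|f\|\|g\|$. The latter is exponentially large, so with high probability it is the largest. By \eqref{eq:Hcirc},
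\[
\log\sigma_1(H)^2=S_n+O_\P(1),\qquad\sigma_{j+1}(H)=\sigma_j(H')+O_\P(1).
\]
Lemma \ref{lem:hardy} and the central limit theorem give both assertions.
\end{proof}

\subsection{Soliton numbers}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:number}}]
By Lemma \ref{lem:hardy}, $N_n(m)$ counts the eigenvalues of $\cJ$ above $\mathcal E(m)\ge2$. Deleting one coupling is a rank-two perturbation, so it changes this count by at most $2$. If we delete the couplings at the sites $0$ and $n$, what remains is two free half-line operators, which have norm $2$, and the restriction of $\cJ$ to $[1,n-1]$. Deleting the couplings at one more site splits this restriction into those of two subwords.

So the soliton count of a concatenation of two words differs from the sum of their counts by at most an absolute constant. Fekete's lemma gives $\E N_n(m)=\eta(m)n+O(1)$. It also follows that changing one $y_k$ changes $N_n(m)$ by a bounded amount. McDiarmid's inequality and the Borel-Cantelli lemma then give the other two limit statements. Under Theorem \ref{thm:mass}, each $m_j(n)$ tends to $\infty$ in probability. Hence $\E N_n(m)$ is unbounded, which forces $\eta(m)>0$.
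\end{proof}

\section{Proof of Theorem \ref{thm:diff}}\label{sec:diff}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:diff}}]
We omit the superscript $(a)$. Let $R_I(x)=\sum_{s\le x}\one(\xi_s\in I)-xp(I)$. By Donsker's theorem, the processes $n^{-1/2}R_I(\lfloor n\,\cdot\rfloor)$ converge jointly to the $B_I$, for all subsets $I$ of all sizes.

A sequence competing for $L_k$ has a bounded number of constant runs by \eqref{eq:changes}. Each of its states satisfies $|I\setminus O|\le k$ by the triangle inequality, so $p(I)\le g_k$. A run of the state $I$ on $(x,x']$ contributes
\[
(x'-x)\,p(I)+R_I(x')-R_I(x).
\]
A constant sequence shows that $L_k\ge ng_k-O_\P(\sqrt n)$. So in an optimal sequence, the runs with $p(I)<g_k$ have total length $O_\P(\sqrt n)$. Delete these runs and give their sites to neighboring runs. This does not increase the winding and does not decrease the drift terms. By tightness it changes the increments of the $R_I$ by $o_\P(\sqrt n)$.

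Up to $o_\P(\sqrt n)$, we may therefore use only states with $p(I)=g_k$. The continuous mapping theorem gives $(L_k-ng_k)/\sqrt n\Rightarrow\mathcal L_k$, jointly in $a$ and $k$. Lemma \ref{lem:GK} now gives the first assertion.

For $k>k_a$ the increments $\mathcal L_k-\mathcal L_{k-1}$ are the limits of $\lambda_k/\sqrt n$, so they are non-increasing. If $p_{(a)}=p_{(a+1)}$, then two distinct states $I,J$ maximize $p$. A sequence can alternate between them as often as we like once $k$ is large. Since $B_I-B_J$ has infinite variation, $\mathcal L_k\to\infty$ almost surely. Hence all these increments are positive.
\end{proof}

\section{Proof of Theorem \ref{thm:log}}\label{sec:log}

Fix a gapped order $a$ and omit it from the notation, except in $k_a$ and $C_a$. There is a unique state $I_*$ maximizing $p$, and $d(O,I_*)=k_a$. We show that long columns come from rare, well-separated excursions from $I_*$ of winding one. We then read off the frequency of these excursions from the known row lengths.

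\subsection{Asymptotics of the row densities}
Kuniba and Lyu \cite[Thm.~2.1]{KL} proved that for each $c\ge1$, almost surely,
\begin{equation}\label{eq:KL}
\lim_{n\to\infty}\frac{\rho_c(n)}{n}=\eta_c:=\frac{s_{((c-1)^{a-1})}(\p)\,s_{(c^{a+1})}(\p)}{s_{(c^a)}(\p)\,s_{((c-1)^a)}(\p)},
\end{equation}
where $s_\lambda$ is the Schur polynomial.

\begin{prop}\label{prop:eta}
As $c\to\infty$, we have $\eta_c\sim C_a\,c^{r+r'-2}\theta^{-c}$.
\end{prop}

\begin{proof}
For $i<j$ put $f_{ij}=(1-p_{(j)}/p_{(i)})^{-1}$ if $p_{(i)}>p_{(j)}$, and $f_{ij}=c/(j-i)$ otherwise. We claim that
\begin{equation}\label{eq:schur}
s_{(c^b)}(\p)\sim(p_{(1)}\cdots p_{(b)})^c\prod_{i\le b<j}f_{ij}.
\end{equation}
Use the standard identity
\[
s_{(c^b)}(x)=\sum_{|I|=b}\ \prod_{i\in I}x_i^c\prod_{i\in I,\,j\notin I}(1-x_j/x_i)^{-1}
\]
at $x_i=p_{(i)}e^{u_i/c}$, with complex $u_i$ satisfying $|u_i|=i$. Terms in which $\prod_{i\in I}p_{(i)}$ is not maximal are exponentially smaller. The other terms differ only in which indices they take from the group tied with $p_{(b)}$. So the ratio of $s_{(c^b)}(x)$ to the right side of \eqref{eq:schur} converges uniformly on this torus. By Cauchy's formula it also converges at $u=0$, to the same limit as when only the tied group of variables is present. That limit is $1$ by the Weyl dimension formula, which proves \eqref{eq:schur}.

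Substituting into \eqref{eq:KL} and cancelling gives
\[
\eta_c\sim p_{(a)}\theta^{-c}f_{a,a+1}^{-2}\prod_{i<a}\frac{f_{i,a}}{f_{i,a+1}}\prod_{j>a+1}\frac{f_{a+1,j}}{f_{a,j}}=C_a\,c^{r+r'-2}\theta^{-c}.\qedhere
\]
\end{proof}

\subsection{Excursions from the optimal state}
A \emph{piece} is a sequence of states $I_x\ne I_*$ indexed by a nonempty interval of sites. Its \emph{gain} is $\sum_x[\one(\xi_x\in I_x)-\one(\xi_x\in I_*)]$. We count its winding together with an entry step and an exit step, each from or to a specified state. An \emph{excursion} is a piece entered from $I_*$ and exiting to $I_*$. It has winding $w\ge1$, and its \emph{profit} at cost $c$ is $(\gain-cw)_+$.

For every state $I$ we have $\theta\,p(I\setminus I_*)\le p(I_*\setminus I)$, and hence
\[
\E\,\theta^{\one(\xi_1\in I)-\one(\xi_1\in I_*)}=1+(\theta-1)\big(p(I\setminus I_*)-\theta^{-1}p(I_*\setminus I)\big)\le1 .
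\]
Put $\phi=\theta^{8/9}$. By the strict Jensen inequality there is $\beta>0$ such that every piece of length $t$ has $\E\,\phi^{\gain}\le e^{-2\beta t}$. At most $2^{(\kappa+1)j}\binom{t-1}{j-1}$ sequences of length $t$ have $j$ runs, and $\sum_te^{-\beta t}\binom{t-1}{j-1}=(e^\beta-1)^{-j}$. With \eqref{eq:changes} this gives
\begin{equation}\label{eq:peierls}
\sum e^{\beta\cdot\text{length}}\ \E\,\phi^{\gain}\le C^{w+1},
\end{equation}
where the sum is over pieces of winding $w$ with a given first site, or with a given last site.

The profit is at most $C\phi^{\gain-cw}$. So for all large $c$, the excursions containing a given site have expected total profit at most $C\phi^{-c}$. Those among them with $w\ge2$ have expected total profit at most $C\phi^{-2c}$.

Let $\ell=\lfloor\sqrt n\rfloor$ and $c_0=\lfloor0.9\log_\theta n\rfloor$, so that $\phi^{-c_0}=O(n^{-0.8})$. Let $Z_b$ be the largest gain of an excursion of winding one inside the block $((b-1)\ell,b\ell]$. The $Z_b$ are i.i.d.

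\begin{prop}\label{prop:blocks}
The following hold.
\begin{description}
\item[(i)] Uniformly in $c>c_0$, we have $\P(Z_1\ge c)=\ell\eta_c+O(n^{-0.6})$.
\item[(ii)] With high probability, for all integers $c$ with $c_0<c\le2\log_\theta n$,
\[
\rho_c(n)=k_a+\#\{b\le n/\ell:Z_b\ge c\}.
\]
\end{description}
\end{prop}

\begin{proof}
Extend $\xi$ to an infinite i.i.d.\ sequence. Let $\Phi_c(x)$ be the largest total profit of a family of disjoint excursions in $[1,x]$, and put
\[
\Delta_c(x)=\Phi_c(x)-\sum_{b\le x/\ell}(Z_b-c)_+\ge0 .
\]
Profits are integers, so a sum of two or more positive profits is at most the sum of their products over ordered pairs. Therefore $\Delta_c(x)$ is at most the sum of three terms:
\begin{itemize}
\item the total profit of excursions that are not contained in a full block;
\item the total profit of excursions of winding at least two;
\item the sum of products of profits over ordered pairs of disjoint excursions in the same block.
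\end{itemize}
Disjoint excursions have independent gains. So for $c\ge c_0$,
\begin{equation}\label{eq:Delta}
\E\,\Delta_c(x)\le C(x/\ell+\ell)\phi^{-c}+Cx\ell\phi^{-2c}.
\end{equation}

Let $N_*(x)=\sum_{s\le x}\one(\xi_s\in I_*)$, and let $W_c(x)$ be $W_c$ for the word $\xi_1\cdots\xi_x$. By the triangle inequality, $N_*(x)+\Phi_c(x)$ is the same maximum as $W_c(x)$, taken over sequences that start and end at $I_*$ instead of $O$. The two differ by at most $2ac$. By Lemma \ref{lem:GK} and \eqref{eq:KL}, the bounded variables $\Phi_c(x)/x$ converge almost surely to constants $\varphi_c$ with $\varphi_{c-1}-\varphi_c=\eta_c$. Multiply \eqref{eq:Delta} by $\ell/x$ and let $x\to\infty$ with $n$ fixed. This gives
\[
\E(Z_1-c)_+=\ell\varphi_c+O(\phi^{-c}+\ell^2\phi^{-2c})=\ell\varphi_c+O(n^{-0.6}).
\]
Taking differences in $c$ proves (i).

For (ii), \eqref{eq:Delta} gives $\sum_{c\ge c_0}\E\,\Delta_c(n)=O(n^{-0.1})$. So with high probability $\Delta_c(n)=0$ for all $c\ge c_0$. It remains to handle the two ends of $[1,n]$.

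A sequence competing for $W_c$ either avoids $I_*$ or splits into an initial piece, excursions, and a final piece. The initial piece goes from $O$ to $I_*$ and has winding $w\ge k_a$. The final piece goes from $I_*$ to $O$. We allow both to be empty, with gain $0$ and windings $k_a$ and $0$. By \eqref{eq:peierls} and Markov's inequality, the following hold with high probability.
\begin{itemize}
\item Every piece on all of $[1,n]$ has $\gain-c_0w<-2k_a\log_\theta n$.
\item Every initial piece with $\gain\ge c_0(w-k_a)$ has $w=k_a$ and length at most $\ell$.
\item Every final piece with $\gain\ge c_0w$ has $w=0$ and length at most $\ell$.
\item No excursion with positive profit at cost $c_0$ meets the first or last $\ell$ sites.
\end{itemize}
On this event, for $c_0\le c\le2\log_\theta n$, an optimal sequence visits $I_*$, and its three parts can be optimized separately. Let $D$ be the best gain of an initial piece of winding $k_a$ plus the best gain of a final piece of winding $0$. It does not depend on $c$, and
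\[
W_c=N_*(n)+D-ck_a+\sum_{b\le n/\ell}(Z_b-c)_+ .
\]
Lemma \ref{lem:GK} now gives (ii).
\end{proof}

\subsection{Independence of different orders}

\begin{prop}\label{prop:indep}
If $a<a'$ are gapped, then $\P\big(Z_1^{(a)}>c_0^{(a)},\,Z_1^{(a')}>c_0^{(a')}\big)=o(n^{-1/2})$.
\end{prop}

\begin{proof}
Use primes for the order $a'$, so that $I_*\subset I_*'$. Put $\tilde p_i=p_i\,\theta^{-\one(i\in I_*)}\theta'^{-\one(i\in I'_*)}$. By the choice of $\theta$ and $\theta'$, the numbers $\tilde p_i$ are weakly ordered in the same way as the $p_i$. For states $I$ and $I'$ of the two orders,
\[
\sum_i\tilde p_i\,\theta^{\one(i\in I)}\theta'^{\one(i\in I')}=\sum_i\tilde p_i+(\theta-1)\tilde p(I)+(\theta'-1)\tilde p(I')+(\theta-1)(\theta'-1)\tilde p(I\cap I').
\]
Each term on the right is maximal at $(I_*,I_*')$, where the left side equals $1$. Hence any two excursions of the two orders satisfy $\E[\theta^{\gain}\theta'^{\gain'}]\le1$. The probability that both gains exceed their thresholds is at most $n^{-1.8}$.

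By \eqref{eq:peierls}, excursions longer than $\log^2n$ contribute at most $C\ell e^{-\beta\log^2n}$ to the probability in question. By \eqref{eq:changes}, the block contains at most $\ell^2(\log n)^C$ pairs of shorter excursions of winding one. A union bound gives $n^{-0.8+o(1)}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:log}}]
For integers $c=\nu_n^{(a)}+O(1)$, Propositions \ref{prop:eta} and \ref{prop:blocks} (i) give
\[
\lfloor n/\ell\rfloor\,\P\big(Z_1^{(a)}\ge c\big)=\theta_a^{\nu_n^{(a)}-c}+o(1).
\]
It suffices to work along a subsequence on which the fractional parts of all $\nu_n^{(a)}$ converge. The blocks are i.i.d., and by Proposition \ref{prop:indep}, with high probability no block exceeds the thresholds of two orders. Apply the multivariate Poisson limit theorem and Proposition \ref{prop:blocks} (ii). For $c$ in bounded windows around $\nu_n^{(a)}$, the counts $\rho_c^{(a)}(n)-k_a$ have the same joint limit as
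\[
\#\big\{j:\ \Pi_j^{(a)}\le\theta_a^{\nu_n^{(a)}-c}\big\}.
\]
Now $\lambda^{(a)}_{k_a+j}\ge c$ if and only if $\rho_c^{(a)}\ge k_a+j$. So after subtracting $\lfloor\nu_n^{(a)}\rfloor$, the two vectors in the theorem have the same weak limit. They are integer-valued, so both converge in total variation.
\end{proof}

\section{Proofs of the key lemmas}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:emerge} and Lemma \ref{lem:hardy}}\label{sec:IST}
Write $y$ and $y'$ for the states at two consecutive times, and let $u_k=y_k'-\delta/y_k$. Then \eqref{eq:dKdV} reads $u_{k+1}=u_ky_k/y_k'$, that is,
\[
\frac1{u_{k+1}}=\frac1{y_k}+\frac{\delta}{y_k^2}\cdot\frac1{u_k},\qquad u_0=1-\delta .
\]
So $u_k>0$ and $y_k'>0$. If $y_k\to1$ exponentially fast, then $u_k\to1-\delta$ and $y_k'\to1$ exponentially fast. Thus $M_k^t$ is well defined.

We will define the masses by Lemma \ref{lem:hardy} (i), prove part (ii), and then show that these masses satisfy Proposition \ref{prop:emerge}.

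\begin{proof}[\textbf{Proof of Proposition \ref{prop:emerge} and Lemma \ref{lem:hardy}}]
\textbf{Step 1. The Hardy operator.}
Give the edge $\{k-1,k\}$ the conductance $e^{X_k}$, and let $P$ be the transition operator of the resulting walk on $\ell^2(\pi)$, where $\pi_k=e^{X_k}+e^{X_{k+1}}$. Since $e^{X_{k+1}-X_k}=\delta/(y_ky_{k+1})$,
\[
P(k,k+1)=\frac{\delta/y_{k+1}}{(1+\delta)V_k},\qquad P(k+1,k)=\frac{y_{k+1}}{(1+\delta)V_{k+1}}.
\]
So $P$ is unitarily equivalent to $\frac{\sqrt\delta}{1+\delta}\cJ$.

For $f\in\ell^2(\pi)$ let $g_k=e^{X_k/2}(f_k-f_{k-1})$. As $k\to-\infty$ we have $\pi_k\to\infty$ and hence $f_k\to0$. Therefore $e^{X_k/2}f_k=(Hg)_k$, and $f\mapsto g$ is an isomorphism onto $\ell^2(\Z)$. Moreover,
\[
\langle f,(1-P)f\rangle_\pi=\|g\|^2,\qquad\|f\|_\pi^2=\sum_ke^{X_k}(f_k^2+f_{k-1}^2)=2\|(H-\tfrac12)g\|^2+\tfrac12\|g\|^2 .
\]
Hence $1-P$ is invertible, and its inverse is unitarily equivalent to $2(H-\frac12)^*(H-\frac12)+\frac12$.

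In particular, the finitely many eigenvalues of $\cJ$ above $2$ are less than $\delta^{1/2}+\delta^{-1/2}$. They are simple, since an eigenvector is geometric near $-\infty$. We define $m_1>\dots>m_N>0$ by writing them as $\mathcal E(m_j)$. With $m_j=0$ for $j>N$, the min-max principle gives, for all $j$,
\[
2\sigma_j(H-\tfrac12)^2+\tfrac12=\frac1{1-\chi(m_j)},\qquad\chi(m):=\frac{\sqrt\delta\,\mathcal E(m)}{1+\delta}=\Big(1+\frac{(1-\delta)^2}{4\delta\cosh^2(m/2)}\Big)^{-1/2}.
\]
Since $1/(1-\chi(m))\sim2\delta e^m/(1-\delta)^2$ as $m\to\infty$, this proves Lemma \ref{lem:hardy} (ii).

\smallskip
\textbf{Step 2. Scattering data.}
Consider the recurrence
\begin{equation}\label{eq:lax}
g_{k+1}+q\,g_{k-1}=(1+q)V_k\,g_k .
\end{equation}
If $q=\zeta^2$, it says that $\sqrt{V_k}\,\zeta^{-k}g_k$ solves the eigenvalue equation of $\cJ$ at $E=\zeta+\zeta^{-1}$. Let $G_k(q)$ be the solution equal to $1$ for $k\le0$. Let $q^kF_k(q)$ be the solution with $F_k=1$ for $k\ge n$. Both $G_k$ and $F_k$ are polynomials in $q$, and $F_k(1/q)$ also solves \eqref{eq:lax}. Comparing values at $k=n$ and $k=n+1$ gives
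\begin{equation}\label{eq:scat0}
G_k(q)=\sA(q)F_k(1/q)+\sB(q)q^kF_k(q),\qquad\sA=\frac{G_{n+1}-qG_n}{1-q},\quad\sB=\frac{G_n-G_{n+1}}{(1-q)q^n}.
\end{equation}
We have $\sA(0)=V_0\cdots V_n\ne0$. For $0<|q|<1$, we have $\sA(q)=0$ exactly when $E$ is an eigenvalue, and then $\zeta$ is real. So the zeros of $\sA$ in the unit disc are $q_j=q(m_j)\in(\delta,1)$. For $k>n$,
\[
(E-\cJ)^{-1}(k,k)=\frac{\zeta}{1-q}\Big(1+\frac{\sB(q)}{\sA(q)}q^k\Big).
\]
As a function of $E$, the left side has a simple pole with positive residue at each eigenvalue. Also $\sB(q_j)\ne0$, and $E$ decreases in $q$ for $0<\zeta<1$. So each $q_j$ is a simple zero, and
\[
b_j:=-\sB(q_j)/\sA'(q_j)>0 .
\]

\smallskip
\textbf{Step 3. Time evolution.}
We claim that if $g$ solves \eqref{eq:lax} for the state $y$, then
\begin{equation}\label{eq:darboux}
g_k'=(1+\delta)g_{k+1}-(1+q)y'_{k+1}g_k
\end{equation}
solves it for the next state $y'$. Put $w=(1+\delta)/(1+q)$, $\lambda=qw^2$, and $\varphi_k=w^kg_k$, so that $\varphi_{k+1}+\lambda\varphi_{k-1}=(1+\delta)V_k\varphi_k$. Let $\psi_k=\varphi_k-y_k'\varphi_{k-1}$. By \eqref{eq:dKdV},
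\[
\psi_{k+1}-(\delta/y_k')\psi_k=(\delta-\lambda)\varphi_{k-1}.
\]
Subtract $y_k'$ times this identity from the same identity at $k+1$. The result is $\psi_{k+2}+\lambda\psi_k=(y'_k+\delta/y'_{k+1})\psi_{k+1}$. Since $w^kg_k'=(1+q)\psi_{k+1}$, the claim follows.

Let $G^t_k(q)$ be the solution at time $t$ that equals $1$ for $k\le0$. It is a polynomial in $q$. Starting from $F^0=F$, define
\[
F_k^{t+1}(z)=\frac{(1+z)\,y_{k+1}^{t+1}F_k^t(z)-(1+\delta)z\,F_{k+1}^t(z)}{1-\delta z}.
\]
The map \eqref{eq:darboux} sends $G^t_k(q)$, $F_k^t(1/q)$, and $q^kF_k^t(q)$ to their versions at time $t+1$, multiplied by $\delta-q$, $\delta-q$, and $\delta q-1$, respectively. So \eqref{eq:scat0} becomes
\begin{equation}\label{eq:scat}
G_k^t(q)=\sA(q)F_k^t(1/q)+\sB(q)\,\Omega(q)^tq^kF_k^t(q),\qquad\Omega(q)=\frac{1-\delta q}{q-\delta},
\end{equation}
for $\delta<|q|<1$. Note that $\Omega(q(m))=e^m$.

By induction, $F_k^t(z)$ is analytic for $|z|<1/\delta$, equals $1$ at $z=-1$, and tends to $1$ as $k\to\infty$. Both $F_k^t(\delta)$ and $\prod_{i>k}y_i^t$ solve $\delta f_{k+1}+f_{k-1}=(y_k^t+\delta/y^t_{k+1})f_k$ and tend to $1$. Their Wronskian is a multiple of $\delta^{-k}$ and tends to $0$, so they coincide. Thus
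\begin{equation}\label{eq:recon}
e^{-M_k^t}=F_k^t(\delta)/F_k^t(-1).
\end{equation}

\smallskip
\textbf{Step 4. Long-time asymptotics.}
Constants in this step may depend on the initial state and on $v>v_0$. Choose $m_0>0$ smaller than $m_1,\dots,m_N$ with $v(m_0)<v$, and let $\varrho=q(m_0)$. On the circle $|q|=\varrho$, the function $|\Omega|$ is largest at $q=\varrho$. So for $k\ge vt$ we have $|\Omega^tq^k|\le\eps_t:=\varrho^{(v-v(m_0))t}$ on this circle, and $\eps_t\to0$.

Write $F=F_k^t$, $\|F\|=\max_{|z|\le1}|F(z)|$, and $e_j=e^{m_jt}q_j^k$. For $|z|\le1$, multiply \eqref{eq:scat} by $z/(2\pi i\,\sA(q)(1-zq))$ and integrate over $|q|=\varrho$. The first term on the right gives $F(z)-F(0)$. The left side is evaluated by residues, using $G_k^t(q_j)=\sB(q_j)e_jF(q_j)$. We obtain
\begin{equation}\label{eq:cauchy}
F(z)=F(0)-\sum_{j=1}^N\frac{z\,w_j}{1-zq_j}+O(\eps_t\|F\|),\qquad w_j:=b_je_jF(q_j).
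\end{equation}
Setting $z=q_i$ gives the linear system
\[
\big((D+\mathcal C)w\big)_i=\frac{F(0)}{q_i}+O(\eps_t\|F\|),\qquad D=\operatorname{diag}\Big(\frac1{b_iq_ie_i}\Big),\quad\mathcal C_{ij}=\frac1{1-q_iq_j}.
\]
The Cauchy matrix $\mathcal C$ is positive definite and $D$ is positive. So $(D+\mathcal C)^{-1}$ is bounded uniformly in $k$ and $t$. For large $t$, \eqref{eq:cauchy} then gives $\|F\|\le C|F(0)|$. By the matrix determinant lemma,
\[
\frac{F(z)}{F(0)}=\frac{\det(D+\mathcal C^z)}{\det(D+\mathcal C)}+O(\eps_t),\qquad\mathcal C^z_{ij}:=\mathcal C_{ij}-\frac{z}{q_i(1-zq_j)}=\frac{q_i-z}{q_i(1-zq_j)}\,\mathcal C_{ij}.
\]
Expand both determinants in the principal minors $\det\mathcal C_A>0$, and put
\[
\tau_k^t=\sum_{A\subseteq\{1,\dots,N\}}\det\mathcal C_A\prod_{j\in A}b_jq_j\,e^{m_jt}q_j^k .
\]
The factor $(q_j-z)/(1-zq_j)$ equals $1$ at $z=-1$ and $e^{-m_j}$ at $z=\delta$. So the ratio of determinants equals $\tau_{k-1}^t/\tau_k^t$ at $z=-1$ and $\tau_{k-1}^{t-1}/\tau_k^t$ at $z=\delta$. Both ratios are bounded away from $0$. By \eqref{eq:recon}, uniformly in $k\ge vt$,
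\[
M_k^t=\log\big(\tau_{k-1}^t/\tau_{k-1}^{t-1}\big)+O(\eps_t).
\]

If $N=0$ we are done. Otherwise, consider the sites $k$ for which $v(m_j)$ is the soliton speed nearest to $k/t$. There $e_i=q_i^{k-v(m_i)t}$ is exponentially large in $t$ for $i<j$ and exponentially small for $i>j$. Hence, uniformly,
\[
\tau_k^t=(1+o(1))\,c_j\,e_1\cdots e_{j-1}(1+c_j'e_j)
\]
with positive constants $c_j$ and $c_j'$. This gives $M_k^t=\sum_{i<j}m_i+\Theta_{m_j}(k-v(m_j)t-x_j)+o(1)$ for a constant $x_j$. On the same sites, the $i$th profile in Proposition \ref{prop:emerge} tends to $m_i$ for $i<j$ and to $0$ for $i>j$. This completes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{lem:GK}}
We write words in the order in which the carrier meets them, which is the reverse of the plactic order. A tableau is thus identified with the word that lists its rows from top to bottom, each from right to left. In this notation, \eqref{eq:R} says that the words $(T_{x-1},\xi_x)$ and $(\xi_x',T_x)$ have Knuth-equivalent reversals. We call such words \emph{equivalent}.

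A \emph{chain} is a non-increasing subsequence, possibly empty. For a word $w$ and a state $J$, let $Q_J(w)$ be the largest total size of $a$ disjoint chains in $w$ such that all letters of the $i$th chain are at least $J(i)$. It is non-increasing in $J$.

\begin{prop}\label{prop:Q}
Equivalent words have the same $Q_J$. For every letter $y$,
\begin{equation}\label{eq:Qrec}
Q_J(w,y)=\max_{I\ge J}\big[Q_I(w)+\one(y\in I)\big].
\end{equation}
Consequently, $Q_J(w_1,\dots,w_l)$ is the maximum of $\sum_x\one(w_x\in I_x)$ over states $I_1\ge\dots\ge I_l\ge J$.
\end{prop}

\begin{proof}
Append to $w$ the blocks $J(1)^M,\dots,J(a)^M$, where $M$ exceeds the length of $w$. A chain meets at most one block, and a largest union of $a$ chains meets all of them. So this union has size $Q_J(w)+aM$. By Greene's theorem \cite{Gre}, the size is the number of boxes in the first $a$ rows of the insertion tableau, which is the same for equivalent words.

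The inequality $\ge$ in \eqref{eq:Qrec} is clear. For the converse, we may suppose that the $i$th chain of an optimal family uses the last letter $y$. The rest of the family obeys the lower bounds $J$ with $J(i)$ replaced by $y$. Let $I$ be obtained from $J$ by replacing its largest element that is at most $y$ by $y$. Then $I\ge J$ and $y\in I$, and the new bounds dominate $I$ once they are sorted. This proves \eqref{eq:Qrec}. The last assertion follows by induction.
\end{proof}

\begin{prop}\label{prop:step}
Let $T$ be an $a\times c$ carrier and let $y$ be a letter. Put $h=1$ if $T\cdot y$ has shape $(c^a,1)$, and $h=0$ otherwise. Then for every state $J$,
\[
\max_I\big[Q_I(y,T)-c\,d(I,J)\big]=Q_J(T)+1-h .
\]
\end{prop}

\begin{proof}
Chains in $T$ have length at most $c$. Discarding the first $d(I,J)$ chains of an optimal family for $I$ and renumbering the others shows that
\begin{equation}\label{eq:closed}
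Q_I(T)-c\,d(I,J)\le Q_J(T).
\end{equation}

Suppose $h=1$. By \eqref{eq:closed} it suffices to show that $Q_J(y,T)\le Q_J(T)$ for all $J$. The rows of $T$ give $Q_O(T)=ac$, and Greene's theorem gives $Q_O(y,T)\le ac$. In the description of Proposition \ref{prop:Q}, take optimal states $I_0\ge I_1\ge\dots\ge I_{ac}\ge J$ for $Q_J(y,T)$ and $I_1'\ge\dots\ge I_{ac}'$ for $Q_O(T)$. The coordinatewise maxima $I_x\vee I_x'$ compete for $Q_J(T)$. The state $I_0$ followed by the minima $I_x\wedge I_x'$ competes for $Q_O(y,T)$. This exchange preserves the multiset of coordinates at each site, and hence the total weight. Therefore
\[
Q_J(y,T)+ac\le Q_J(T)+Q_O(y,T)\le Q_J(T)+ac .
\]

Now suppose $h=0$, so that $y$ is at least every letter in the first row of $T$. The inequality $\le$ follows from \eqref{eq:closed} and $Q_I(y,T)\le Q_I(T)+1$. For the converse, take an optimal family for $Q_J(T)$. If one of its chains meets the first row, we can put $y$ in front of that chain and take $I=J$.

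Otherwise the union $A$ of the family lies in the last $a-1$ rows. Let $A_i$ consist of the letters of $A$ for which the longest strictly increasing subsequence of $A$ ending there has length $i$. Each $A_i$ is a chain. A strictly increasing subsequence of length $i$ meets $i$ different chains of the original family, so the letters of $A_i$ are at least $J(i)$. Such a subsequence also meets $i$ different rows and contains no zero. So $A_i$ is empty for $i\ge a$, and its letters are at least $i$.

Define a state by $I(1)=0$ and $I(i+1)=\max(J(i),i)$ for $i<a$. Then $d(I,J)\le1$. The chain formed by $y$ and the first row, together with $A_1,\dots,A_{a-1}$, shows that $Q_I(y,T)\ge c+1+Q_J(T)$. This proves the converse.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:GK}}]
Fix $c\ge1$ and define
\[
\mathcal V_0(J)=-c\,d(O,J),\qquad\mathcal V_x(J)=\max_I\big[\mathcal V_{x-1}(I)+\one(\xi_x\in I)-c\,d(I,J)\big].
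\]
Since $d(I,O)=0$, we have $\mathcal V_n(O)=W_c$. We claim that
\[
\mathcal V_x(J)=Q_J(T_x)-ac+\sum_{s\le x}(1-h_s).
\]
For $x=0$ this holds because $Q_J(T_0)=c\,|J\cap O|$. If $I'\ge I$, then $d(I',J)\le d(I,J)$. So \eqref{eq:Qrec} gives
\[
\max_I\big[Q_I(T_{x-1})+\one(\xi_x\in I)-c\,d(I,J)\big]=\max_I\big[Q_I(T_{x-1},\xi_x)-c\,d(I,J)\big].
\]
By Proposition \ref{prop:Q} we may replace $(T_{x-1},\xi_x)$ by $(\xi_x',T_x)$. Proposition \ref{prop:step} then completes the induction. Taking $x=n$ and $J=O$, we get
\[
W_c=n-(\rho_1+\dots+\rho_c).
\]
Also $W_0=n$. This proves the first formula.

Next we show that $L_k$ is concave in $k$. Lifting to $\mathcal Z$, we see that $L_k$ is the maximum of $\sum_{x,i}\one(\xi_x\equiv z_x(i)\bmod\kappa+1)$ over
\[
O\ge z_1\ge\dots\ge z_n\ge\rot^kO .
\]
Let $(z_x)$ be optimal for $k+1$, and let $(z'_x)$ be the image under $\rot$ of an optimizer for $k-1$. The sequence $z_x\vee z_x'$ decreases between $O$ and $\rot^kO$. The sequence $z_x\wedge z_x'$ decreases between $\rot O$ and $\rot^{k+1}O$. Each has weight at most $L_k$, and their weights add up to $L_{k+1}+L_{k-1}$.

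So the increments $L_k-L_{k-1}$ are non-increasing nonnegative integers, and $W_c=L_0+\sum_{k\ge1}(L_k-L_{k-1}-c)_+$. By the first formula, $\rho_c=\#\{k:L_k-L_{k-1}\ge c\}$. This is the second formula.
\end{proof}

\section{Open questions and final remarks}

\noindent\textbf{The radiation.} Proposition \ref{prop:emerge} describes the solution only at speeds above $v_0$. What is the law of the radiation behind this front when $t\to\infty$ and then $n\to\infty$?

\medskip
\noindent\textbf{Multicolor discrete KdV.} The $\kappa$-color BBS is the ultradiscrete limit of a birational system whose Lax operator is not self-adjoint. We expect Theorem \ref{thm:diff} to have an analogue for that system, and we expect the rates $\log\theta_a$ in Theorem \ref{thm:log} to be replaced by Kesten exponents. The singular value argument of Section \ref{sec:kdv} does not apply there.

\medskip
\noindent\textbf{Explicit critical laws.} Theorem \ref{thm:diff} gives the diffusive limits as Brownian functionals. It would be interesting to compute their densities, perhaps from the fermionic formula used in \cite{KLO}.

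\end{document}
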